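\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\EL}{\mathcal{EL}}
\newcommand{\ELpp}{\mathcal{EL}^{++}_{u}}
\newcommand{\ELs}{\mathcal{EL}^{\sharp}}
\newcommand{\ELIO}{\mathcal{ELIO}}
\newcommand{\Lmc}{\mathcal{L}}
\newcommand{\Omc}{\mathcal{O}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\sqs}{\sqsubseteq}

\title{Interpolants and Explicit Definitions in a Tractable Extension\\ of the Description Logic $\mathcal{EL}^{++}$}
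\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adding nominals, role inclusions, or the universal role to the description logic $\EL$ destroys Craig interpolation and projective Beth definability. We show that both properties can be recovered without giving up tractability. We add three concept constructors to $\EL^{++}$ with the universal role. In the resulting logic $\ELs$, subsumption is in \textsc{PTime}, every valid subsumption has an interpolant, and every implicitly definable concept has an explicit definition. Interpolants and definitions can be computed in polynomial time if common subexpressions are shared. The logic is canonical: every extension of $\EL^{++}$ with the universal role that has Craig interpolation expresses all $\ELs$-concepts. This contrasts with $\mathcal{ALC}$ with nominals and the universal role, whose least extension with interpolation is first-order logic. Finally, we show that every extension of $\EL$ with nominals and inverse roles that has Craig interpolation is undecidable.
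\end{abstract}

\section{Introduction}

A concept name $A$ is implicitly definable from a signature $\Sigma$ under an ontology $\Omc$ if, in models of $\Omc$, the interpretation of $\Sigma$ determines that of $A$. A description logic (DL) $\Lmc$ has the \emph{projective Beth definability property} (PBDP) if in this situation $\Omc$ always entails $A\equiv C$ for some $\Lmc$-concept $C$ over $\Sigma$. Such explicit definitions are used to rewrite queries over the relations that are actually stored, to generate referring expressions, and to extract acyclic terminologies~\cite{CFS13,JKK25}. They are usually obtained from the \emph{Craig interpolation property} (CIP), which requires that every subsumption entailed by two ontologies factors through a concept whose symbols occur on both sides.

The DL $\EL$ has both properties~\cite{KLPW10,LSW19}. Fortin, Konev, and Wolter~\cite{FKW22} proved that both are lost when one adds nominals, the universal role, inverse roles, or the role inclusion $r\circ s\sqs s$. In particular they fail for $\EL^{++}$~\cite{BBL05}, on which the ontology language OWL~2~EL is based. The same authors showed how to decide whether an interpolant or explicit definition exists in the given logic. If none exists, the natural remedy is to enlarge the language, and they close by asking, for expressive Horn DLs, whether this can be done within a decidable Horn language.

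The obstacle is that new constructors can also be used in ontologies, where they create new implicit definitions. For nominals the precedent is discouraging: starting from $\mathcal{ALC}$ with nominals and the universal role, one regains interpolation only at full first-order logic~\cite{tC05}.

We address three questions: (1) which members of the $\EL$-family have a decidable extension with the CIP; (2) which constructors such an extension needs; and (3) what it costs to reason and to compute interpolants in it.

We write $\ELpp$ for $\EL$ with $\bot$, nominals, the universal role, and arbitrary role inclusions. As in~\cite{FKW22}, concrete domains and range restrictions are not included. The logic $\ELs$ adds the following concepts, which may be nested freely and used on both sides of inclusions:
\begin{itemize}
\item $\exists (t/w).C$, where $w$ is a word of role names, holds at $d$ if some instance of $C$ has $w$-successors and all of them are $t$-successors of $d$;
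\item $[C\sqs D]$ holds everywhere if $C$ is nonempty and contained in $D$, and nowhere otherwise;
\item $\iota C$ holds at $d$ if $d$ is the only instance of $C$.
\end{itemize}
Our main result is the following.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item Subsumption under $\ELs$-ontologies is in \textsc{PTime}.
\item $\ELs$ has the CIP and the PBDP. Interpolants and explicit definitions can be computed in polynomial time, in a representation that shares subconcepts and subwords.
\end{enumerate}
\end{theorem}

Thus every concept that is implicitly definable under an $\EL^{++}$-ontology can be defined in a tractable language, and this remains true when such definitions are added to the ontology. Written out in full, our definitions have at most exponential size. This is the bound obtained in~\cite{FKW22} for those definitions that exist without new constructors. We are not aware of an earlier decidable DL that contains $\EL$ with nominals and has the CIP when individual names count as symbols.

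Our second result shows that there is no choice in the design of $\ELs$.

\begin{theorem}\label{thm:least}
If a DL $\Lmc$ extends $\ELpp$ and has the CIP, then every $\ELs$-concept is equivalent to an $\Lmc$-concept.
\end{theorem}

Hence $\ELs$ is the least extension of $\ELpp$ with the CIP. We do not assume that $\Lmc$ is a fragment of first-order logic or that it is closed under substitution. The proofs also give the least extensions with the CIP of four smaller logics (Corollary~\ref{cor:frag}), and an interpolation theorem for ontologies (Corollary~\ref{cor:ont}).

The picture changes with inverse roles. Let $\ELIO$ be $\EL$ with inverse roles and nominals.

\begin{theorem}\label{thm:elio}
If a DL $\Lmc$ extends $\ELIO$ and has the CIP, then subsumption in $\Lmc$ is undecidable.
\end{theorem}

This completes the answer to question~(1). An extension of $\EL$ by any combination of nominals, role inclusions, the universal role, and inverse roles has a decidable extension with the CIP if, and only if, it does not combine inverse roles with nominals or role inclusions (Corollary~\ref{cor:class}).

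\section{Related Work}

There are three known responses to the failure of interpolation in DLs; see~\cite{JKK25} for a survey. The first is to keep the logic and decide in each case whether an interpolant exists. This is done for the $\EL$-family in~\cite{FKW22}, the work closest to ours, and for Boolean DLs with nominals in~\cite{AJMOW23,JKW26}. The second is to relax the notion of a shared symbol. For $\EL$ with role inclusions, interpolants exist if role names that are connected by role inclusions are shared together~\cite{SS08,FKW22,PST23}. We make no such assumption.

The third response is to extend the logic. Least extensions with interpolation were determined for hybrid logics by ten Cate~\cite{tC05}, and for the guarded and two-variable fragments by ten Cate and Comer~\cite{tCC24}. We take from them the method of forcing a constructor into a logic by an implication with a unique interpolant. Their implications use Boolean connectives, which are not available here. In the $\EL$-family, Lutz, Piro, and Wolter~\cite{LPW10} obtained interpolation for an extension with greatest fixpoints, without nominals or role chains.

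Each of our constructors has a history. Definite descriptions $\iota C$ were added to $\EL$ with nominals and the universal role by Artale et al.~\cite{AMOW21}, who proved tractability. We use their device of keeping two copies of every concept that is not a singleton. The operation $t/w$ is a variant of the residual of the Lambek calculus~\cite{Lam58}, whose interpolation theorem is due to Roorda~\cite{Roo91}. Guarding a universal statement by the nonemptiness of its range goes back to Palyutin's $h$-formulas~\cite{Pal80}, and appears in Horn DLs as the operator $\nabla$ of~\cite{JPWZ19}.

Our calculus builds on~\cite{BBL05} and tracks nonemptiness in the spirit of~\cite{KKS12}. Passing shared facts between two sides, with intermediate terms for mixed facts, is familiar from interpolation in combined theories~\cite{YM05,SS08}. The main new step is Lemma~\ref{lem:path}, which interpolates role chains that alternate arbitrarily between the two sides.

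\section{Preliminaries}

A \emph{signature} is a set of concept, role, and individual names, and $\sig(X)$ is the set of names in $X$. The universal role $u$ is a logical symbol. A \emph{$\Sigma$-concept} is a concept $C$ with $\sig(C)\subseteq\Sigma$. The \emph{$\ELpp$-concepts} are given by
\[
C,D ::= \top\mid\bot\mid A\mid\{a\}\mid C\sqcap D\mid\exists r.C\mid\exists u.C .
\]
They have the usual semantics in interpretations $\I$ with nonempty domain $\Delta^\I$. $\ELIO$-concepts use $\exists r^-.C$ in place of $\exists u.C$, and do not use $\bot$.

A \emph{role word} is a possibly empty sequence $w=s_1\cdots s_k$ of role names. Its interpretation $w^\I$ is the composition of the $s_i^\I$, and $\varepsilon^\I$ is the identity. We write $\exists w.C$ for $\exists s_1.\cdots\exists s_k.C$, and $R(d)$ for $\{e\mid (d,e)\in R\}$. A \emph{concept inclusion} (CI) has the form $C\sqs D$. A \emph{role inclusion} (RI) has the form $w\sqs t$ with $t$ a role name; no regularity condition is imposed. An \emph{ontology} is a finite set of CIs and RIs. $\ELIO$-ontologies contain no RIs. \emph{Subsumption} is the problem of deciding $\Omc\models C\sqs D$.

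\begin{definition}
An \emph{interpolant} for $C_1\sqs C_2$ under $\Omc_1,\Omc_2$ is a concept $D$ such that
\[
\sig(D)\subseteq\sig(\Omc_1,C_1)\cap\sig(\Omc_2,C_2),\qquad
\Omc_1\cup\Omc_2\models C_1\sqs D,\qquad
\Omc_1\cup\Omc_2\models D\sqs C_2 .
\]
A DL $\Lmc$ has the \emph{CIP} if an interpolant in $\Lmc$ exists for all $\Omc_1,\Omc_2,C_1,C_2$ in $\Lmc$ with $\Omc_1\cup\Omc_2\models C_1\sqs C_2$.
\end{definition}

This is the definition of~\cite{CFS13,FKW22}. We recall why it implies the PBDP. Let $A\notin\Sigma$, and obtain $\Omc'$ and $A'$ from $\Omc$ and $A$ by replacing all names outside $\Sigma$ by fresh copies. If $A$ is implicitly definable from $\Sigma$, then $\Omc\cup\Omc'\models A\sqs A'$. An interpolant $D$ for this inclusion under $\Omc,\Omc'$ is a $\Sigma$-concept. Interpreting each copy like its original shows that $\Omc\models A\equiv D$.

Theorems~\ref{thm:least} and~\ref{thm:elio} use the following liberal notion of a DL.

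\begin{definition}
A \emph{DL extending $\Lmc_0$} is a set $\Lmc$ of expressions, called concepts, that contains all $\Lmc_0$-concepts with their usual meaning. Each $C\in\Lmc$ has a finite signature and an extension $C^\I\subseteq\Delta^\I$ that depends only on $\Delta^\I$ and the interpretation of $\sig(C)$. An $\Lmc$-ontology is a finite set of CIs between $\Lmc$-concepts and, if $\Lmc_0$ admits them, of RIs.
\end{definition}

\section{The Logic $\ELs$ and Its Minimality}

We define $\ELs$, give examples, and prove Theorem~\ref{thm:least}.

\begin{definition}
A \emph{role} is an expression $t/w$ with $t$ a role name and $w$ a role word. We identify $t/\varepsilon$ with $t$ and call the other roles \emph{residuals}. The \emph{$\ELs$-concepts} are given by
\[
C,D ::= \top\mid\bot\mid A\mid\{a\}\mid C\sqcap D\mid\exists (t/w).C\mid [C\sqs D]\mid\iota C .
\]
Existential restrictions are interpreted as usual, using the relation
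\[
(t/w)^\I=\{(d,e)\mid\emptyset\neq w^\I(e)\subseteq t^\I(d)\}.
\]
The \emph{statement} $[C\sqs D]$ denotes $\Delta^\I$ if $\emptyset\ne C^\I\subseteq D^\I$, and $\emptyset$ otherwise. The \emph{description} $\iota C$ denotes $C^\I$ if $|C^\I|=1$, and $\emptyset$ otherwise. We regard $\exists u.C$ as an abbreviation for $[C\sqs\top]$.
\end{definition}

\begin{example}
The following ontologies are used in~\cite{FKW22} to refute the PBDP for role inclusions, the universal role, and nominals.
\begin{align*}
\Omc_r&=\{A\sqs\exists r.E,\ E\sqs\exists s.B,\ \exists s.B\sqs A,\ rs\sqs s\},\\
\Omc_u&=\{A\sqs B,\ D\sqcap\exists u.A\sqs E,\ B\sqs\exists r.C,\ C\sqs D,\ B\sqcap\exists r.(C\sqcap E)\sqs A\},\\
\Omc_n&=\{A\sqs\exists r.(E\sqcap\{c\}),\ \top\sqs\exists s.(Q_2\sqcap\exists s.\{c\}),\\
&\qquad \exists s.(Q_1\sqcap Q_2\sqcap\exists s.\{c\})\sqs A,\ \exists s.E\sqs Q_1\}.
\end{align*}
The signatures are $\{s,E\}$, $\{B,D,E,r\}$, and $\{c,s,Q_1\}$, and in each case $A$ has no explicit definition in $\ELpp$. In $\ELs$ we have
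\[
\Omc_r\models A\equiv\exists(s/s).E,\qquad
\Omc_u\models A\equiv B\sqcap[D\sqs E],\qquad
\Omc_n\models A\equiv[\exists s.\{c\}\sqs Q_1].
\]
\end{example}

For a set $\Phi$ of names, a \emph{$\Phi$-variant} of $\I$ is an interpretation that differs from $\I$ at most on $\Phi$. The next lemma describes subsumptions with a unique interpolant.

\begin{lemma}\label{lem:force}
Let $\Phi_1,\Phi_2$ be disjoint sets of names such that no name of $\Phi_1$ occurs in $\Omc_2,C_2$ and no name of $\Phi_2$ occurs in $\Omc_1,C_1$. Let $K$ assign a set $K^\I\subseteq\Delta^\I$ to every $\I$. Assume the following for all $\I$ and $d\in\Delta^\I$:
\begin{enumerate}
\item for $i=1,2$, some $\Phi_i$-variant of $\I$ is a model of $\Omc_i$;
\item if $\I\models\Omc_1$ then $C_1^\I\subseteq K^\I$, and if $\I\models\Omc_2$ then $K^\I\subseteq C_2^\I$;
\item if $d\in K^\I$, then $d$ satisfies $C_1$ in some $\Phi_1$-variant of $\I$ that is a model of $\Omc_1$;
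\item if $d\notin K^\I$, then $d$ fails to satisfy $C_2$ in some $\Phi_2$-variant of $\I$ that is a model of $\Omc_2$.
\end{enumerate}
Then $\Omc_1\cup\Omc_2\models C_1\sqs C_2$, and every interpolant $D$ satisfies $D^\I=K^\I$ for all $\I$.
\end{lemma}

\begin{proof}
The entailment follows from Point~2. An interpolant $D$ contains no name from $\Phi_1\cup\Phi_2$. If $d\in K^\I$, change $\Phi_1$ by Point~3 and then $\Phi_2$ by Point~1. This gives a model of $\Omc_1\cup\Omc_2$ in which $d$ satisfies $C_1$, and hence $D$. So $d\in D^\I$. The case $d\notin K^\I$ is symmetric, using Point~4.
\end{proof}

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
$K$ & $\Omc_1$ & $C_1$ & $\Omc_2$ & $C_2$\\
\midrule
$\exists(t/w).C$ & $rw\sqs t$ & $\exists r.(C\sqcap\exists w.\top)$ & $C\sqcap\exists w.\top\sqs\exists w.P$ & $\exists t.P$\\
$[C\sqs D]$ & $C\sqcap\exists u.A\sqs D$ & $A\sqcap\exists u.C$ & $C\sqs\exists u.(C\sqcap P)$ & $\exists u.(C\sqcap P\sqcap D)$\\
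$\iota C$ & $C\sqcap\exists u.A\sqs\{a\}$ & $A\sqcap C$ & $C\sqs\exists u.(C\sqcap P)$ & $C\sqcap P$\\
\bottomrule
\end{tabular}
\caption{Subsumptions whose only interpolant, up to equivalence, is $K$.}
\label{tab:force}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:least}]
We use induction on the $\ELs$-concept $K$, so we may assume that its immediate subconcepts $C,D$ are $\Lmc$-concepts. We may use them inside $\ELpp$-constructors. Indeed, on side $i$ we can replace them by fresh concept names $X_i,Y_i$, put these into $\Phi_i$, and add $X_i\equiv C$ and $Y_i\equiv D$ to $\Omc_i$. If $K$ is $C\sqcap D$ or $\exists t.C$, Lemma~\ref{lem:force} then applies with $C_1=C_2=K$.

The remaining cases are in Table~\ref{tab:force}, where $r,A,a\in\Phi_1$ and $P\in\Phi_2$ are fresh. For Point~1, interpret $r$ and $A$ as empty and $P$ as $\Delta^\I$. Point~2 is immediate from the semantics. For Point~3, interpret $r$ as $(t/w)^\I$, $A$ as $\Delta^\I$, and $a$ as $d$.

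For Point~4, interpret $P$ as the complement of $t^\I(d)$, of $D^\I$, and of $\{d\}$, respectively. Then $d$ does not satisfy $C_2$. Moreover, $\Omc_2$ holds because $d\notin K^\I$. In the first row, no $e\in C^\I$ has $\emptyset\ne w^\I(e)\subseteq t^\I(d)$. In the second, $C^\I$ is empty or not contained in $D^\I$. In the third, $C^\I$ is empty or has an element other than $d$.
\end{proof}

\begin{remark}
A stronger form of the CIP requires $\Omc_1\models C_1\sqs D$ and $\Omc_2\models D\sqs C_2$. This form is incompatible with tractability unless $\mathrm{P}=\mathrm{NP}$. For $\Omc_1=\{B\sqcap\exists u.A\sqs\bot\}$, $C_1=A$, $\Omc_2=\{\top\sqs\exists u.B\}$, and $C_2=\bot$, every such $D$ is equivalent to $\neg\exists u.B$. If $\Lmc$ is closed under renaming, one can then name all subformulas of a propositional formula, so subsumption is \textsc{coNP}-hard.
\end{remark}

\section{Subsumption in $\ELs$}\label{sec:sub}

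We prove Point~1 of Theorem~\ref{thm:main} by means of a calculus from which interpolants will later be extracted.

Put $C_w=C$ if $w=\varepsilon$, and $C_w=C\sqcap\exists w.\top$ otherwise. A finite set $\Cmc$ of concepts is \emph{closed} if it contains $\top$ and $\bot$, is closed under subconcepts, and contains with $\exists(t/w).C$ also $C_w$ and $\exists(t/v).\top$ for every suffix $v$ of $w$, including $v=\varepsilon$. The least closed set containing given concepts has polynomial size and uses no new names. Fix an ontology $\Omc$ and a closed set $\Cmc$ that contains both sides of each CI in $\Omc$.

\paragraph{Paths.}
We use $\alpha,\beta$ for words of roles, which may contain residuals, and $v,w$ for words of role names. The notation $\alpha^\I$ and $\exists\alpha.C$ is as for role words. The \emph{productions} are
\[
w\to t\ \text{ for each RI $w\sqs t$ in $\Omc$},\qquad
(t/w)\,w\to t\ \text{ for each residual $t/w$ in $\Cmc$}.
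\]
Write $\alpha\Rightarrow^*\beta$ if $\beta$ is obtained from $\alpha$ by repeatedly replacing a left-hand side by its right-hand side. Then $\alpha^\I\subseteq\beta^\I$ in every model of $\Omc$.

Call $\beta$ \emph{admissible} if it is empty, a single role occurring in $\Omc$ or $\Cmc$, or a prefix of the left-hand side of a production. Let $\Hmc$ be a finite graph whose edges are labeled by such roles or by $\varepsilon$. Let $\Reach(\Hmc)$ consist of the triples $(X,\beta,Y)$ such that $\beta$ is admissible and some path from $X$ to $Y$ has a label $\alpha\Rightarrow^*\beta$. As usual for context-free reachability, this is the least set of triples with admissible middle component that
\begin{itemize}
\item[(T1)] contains $(X,\varepsilon,X)$ for each vertex $X$, and $(X,\beta,Y)$ for each edge from $X$ to $Y$ labeled $\beta$;
\item[(T2)] contains $(X,\beta\beta',Z)$ if it contains $(X,\beta,Y)$ and $(Y,\beta',Z)$, and $\beta\beta'$ is admissible;
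\item[(T3)] contains $(X,t,Y)$ if it contains $(X,\beta,Y)$ and $\beta\to t$ is a production.
\end{itemize}
Hence $\Reach(\Hmc)$ can be computed in polynomial time.

\paragraph{The calculus.}
We define a relation $\vdash$ on $\Cmc$. The intended meaning of $C\vdash D$ is that $C$ is nonempty and contained in $D$. Call $C$ \emph{live} if $C\vdash C$, and \emph{singular} if $C\vdash N$ for a nominal or description $N$. The graph $\Gmc$ has the live concepts as vertices. It has an edge labeled $\varepsilon$ from $C$ to $D$ if $C\vdash D$, and an edge labeled $t/w$ from $\exists(t/w).C$ to $C_w$.

Let $\vdash$ be the least relation closed under the following rules. A conclusion is drawn only if its concepts are in $\Cmc$.
\begin{itemize}
\item[(R1)] $\top\vdash\top$ and $\{a\}\vdash\{a\}$.
\item[(R2)] If $C\vdash D$, then $C$ and $D$ are live and $C\vdash\top$. If also $D\vdash E$, then $C\vdash E$.
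\item[(R3)] If $C$ is live and $C\sqs D\in\Omc$, then $C\vdash D$.
\item[(R4)] If $C\vdash D$ and $C\vdash E$, then $C\vdash D\sqcap E$. If $D\sqcap E$ is live, then $D\sqcap E\vdash D$ and $D\sqcap E\vdash E$.
\item[(R5)] If $\exists(t/w).C$ is live, then so is $C_w$.
\item[(R6)] If $C\vdash D$, then $\top\vdash[C\sqs D]$. If $[C\sqs D]$ is live, then $C\vdash D$.
\item[(R7)] If $\iota C$ is live, then $\iota C\vdash C$ and $C\vdash\iota C$.
\item[(R8)] If $C\vdash N$ for a nominal or description $N$, then $N\vdash C$ and $C\vdash\iota C$.
\item[(R9)] If $\Gmc$ has a path from $D$ to $C_w$ with label $\alpha$ and $\alpha w\Rightarrow^*t$, then $D\vdash\exists(t/w).C$.
\item[(R10)] If $v$ is a suffix of $w$, $\exists v.\top$ is singular, and $C_w$ and $\exists(t/v).\top$ are live, then $\exists(t/v).\top\vdash\exists(t/w).C$.
\end{itemize}

\begin{lemma}\label{lem:sound}
If $C\vdash D$, then $\emptyset\ne C^\I\subseteq D^\I$ in every model $\I$ of $\Omc$.
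\end{lemma}

\begin{proof}
We use induction on rule applications. Rules (R1)--(R8) are immediate from the semantics.

For (R9), note that $D$ is live, and let $d\in D^\I$. Following the path gives $e\in (C_w)^\I$ with $(d,e)\in\alpha^\I$. Then $\emptyset\ne w^\I(e)\subseteq(\alpha w)^\I(d)\subseteq t^\I(d)$.

For (R10), let $\emptyset\ne v^\I(e)\subseteq t^\I(d)$. Then $e$ is the only element with a $v$-successor. Take any $y\in(C_w)^\I$. Every $w$-path from $y$ is at $e$ when its suffix $v$ begins. So $\emptyset\ne w^\I(y)\subseteq v^\I(e)\subseteq t^\I(d)$.
\end{proof}

The usual finite canonical model reuses witnesses and can therefore satisfy residuals by accident. For completeness we use a model that is a forest, apart from arcs leading to singular elements.

\begin{lemma}\label{lem:complete}
Let $C_0,D_0\in\Cmc$ with $C_0$ live. Then $\Omc\models C_0\sqs D_0$ iff $C_0\vdash D_0$ or $\bot$ is live.
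\end{lemma}

\begin{proof}
The direction from right to left follows from Lemma~\ref{lem:sound}. For the converse, assume that $\bot$ is not live. By (R2) and (R8), if $C\vdash D$ and $D$ is singular, then $C$ is singular and $D\vdash C$. So $\vdash$ is an equivalence relation on singular concepts.

We construct a set $\Delta^\I$ with labeled \emph{arcs}, in which each element $d$ has a live concept $\tp(d)$ as its type. Start with the following \emph{roots}: two of type $C$ for each live non-singular $C$, and one for each class of singular concepts, whose type is a member of the class. Then, for each element $d$, including those created in this way, and each $\exists(t/w).C\in\Cmc$ with $\tp(d)\vdash\exists(t/w).C$, proceed as follows. Note that $C_w$ is live by (R5).
\begin{itemize}
\item If $C_w$ is singular, add an arc labeled $t/w$ from $d$ to the root of its class.
\item Otherwise add two new \emph{children} of $d$ of type $C_w$, with arcs labeled $t/w$ from $d$ to both.
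\end{itemize}
Each child has exactly one incoming arc. Let $A^\I=\{d\mid\tp(d)\vdash A\}$, and let $a^\I$ be the root of the class of $\{a\}$ if $\{a\}\in\Cmc$. Let $(d,e)\in t^\I$ if some path of arcs from $d$ to $e$ has a label $\alpha\Rightarrow^*t$. Then $\I$ satisfies all RIs in $\Omc$. It also has the following properties.
\begin{itemize}
\item[(I1)] For each live $C$ there is an $e$ with $\tp(e)\vdash C\vdash\tp(e)$. If $C$ is not singular, there are at least two. If $C$ is singular, there is exactly one $e$ with $\tp(e)\vdash C$.
\item[(I2)] A path of arcs from $d$ to $e$ yields a path in $\Gmc$ from $\tp(d)$ to $\tp(e)$ with the same label.
\item[(I3)] If $\exists v.\top\in\Cmc$, then $v^\I(d)\ne\emptyset$ iff $\tp(d)\vdash\exists v.\top$.
\end{itemize}
The first two hold by construction. The third follows by induction on $|v|$, using the arcs for one direction and (I2) with (R9) for the other.

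\medskip\noindent\emph{Claim.} For all $K\in\Cmc$ and $d\in\Delta^\I$, we have $d\in K^\I$ iff $\tp(d)\vdash K$.

\medskip\noindent
We use induction on $K$. The cases of $\top$, $\bot$, and concept names are immediate. Nominals follow from (I1), and conjunctions from (R4).

Let $K=[C\sqs D]$. By the induction hypothesis and (I1), $\emptyset\neq C^\I\subseteq D^\I$ holds iff $C\vdash D$. By (R2) and (R6), this holds iff $\tp(d)\vdash K$.

Let $K=\iota C$. By the induction hypothesis and (I1), $C^\I=\{d\}$ holds iff $C$ is singular and $\tp(d)\vdash C$. By (R7) and (R8), this holds iff $\tp(d)\vdash K$.

Let $K=\exists(t/w).C$ with $w=s_1\cdots s_k$, and assume $\tp(d)\vdash K$. There is an arc labeled $t/w$ from $d$ to some $e$ with $\tp(e)\vdash C_w$. Then $e\in C^\I$, and $w^\I(e)\ne\emptyset$ by (I3). Every $z\in w^\I(e)$ is reached from $e$ by a path with a label $\beta\Rightarrow^*w$. Since $(t/w)\beta\Rightarrow^*t$, we get $z\in t^\I(d)$. So $d\in K^\I$.

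Conversely, let $z_0\in C^\I$ and $\emptyset\ne w^\I(z_0)\subseteq t^\I(d)$. Then $\tp(z_0)\vdash C_w$ by the induction hypothesis and (I3). Put $W_l=\exists s_{l+1}\cdots s_k.\top$. For $l=1,\dots,k$, let $z_l$ be the target of an arc created for $z_{l-1}$ and $W_{l-1}=\exists s_l.W_l$. If $W_l$ is not singular there are two children to choose from, and we choose $z_l\ne d$.

Let $m$ be the largest index such that $m=0$ or $W_m$ is singular, and put $v=s_{m+1}\cdots s_k$. Since $z_k\in w^\I(z_0)\subseteq t^\I(d)$, some path of arcs from $d$ to $z_k$ has a label that rewrites to $t$. Each of $z_{m+1},\dots,z_k$ differs from $d$ and has only one incoming arc. So this path ends with $z_m,\dots,z_k$. Hence there is a path from $d$ to $z_m$ with a label $\alpha$ such that $\alpha v\Rightarrow^*t$.

If $m=0$, then (I2) and (R9) give $\tp(d)\vdash K$. If $m>0$, then $\tp(z_m)\vdash\top_v$, so (I2) and (R9) give $\tp(d)\vdash\exists(t/v).\top$. As $W_m=\exists v.\top$ is singular and $C_w$ is live, (R10) gives $\tp(d)\vdash K$. This proves the claim.

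\medskip
By the claim and (R3), $\I$ is a model of $\Omc$. If $\Omc\models C_0\sqs D_0$, apply the claim to an element $e$ with $\tp(e)\vdash C_0\vdash\tp(e)$ to obtain $C_0\vdash D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Point~1]
Adding $\top\sqs\exists u.C$ to $\Omc$ does not change whether $C\sqs D$ is entailed, and it makes $C$ live. By Lemma~\ref{lem:complete} it suffices to compute $\vdash$ for a closed set that also contains $D$. The relation has at most $|\Cmc|^2$ pairs. The premise of (R9) is tested by attaching a fresh path labeled $w$ to the vertex $C_w$ of $\Gmc$ and computing $\Reach$. All other premises are tested by inspection.
\end{proof}

\section{Interpolants and Explicit Definitions in $\ELs$}

We prove Point~2 of Theorem~\ref{thm:main}. The idea is to replay a derivation from Section~\ref{sec:sub} as a dialogue in which the two ontologies exchange only facts over the shared signature. The interpolant consists of an intermediate concept together with the exchanged statements.

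We first fix the output format. A \emph{shared representation} is a list of entries. A word entry is $\varepsilon$, a role name, or the concatenation of two earlier word entries. A concept entry is an atomic concept or applies one constructor to earlier entries, where $\exists v.C$ and $\exists(t/v).C$ may refer to a word entry $v$. Writing out an entry takes at most exponential time. Inputs, here and in Section~\ref{sec:sub}, are always written out in full.

\paragraph{Exchanges.}
For $i=1,2$, fix a signature $\Sigma_i$, an ontology $\Omc_i$ over $\Sigma_i$, and a closed set $\Cmc_i$ of $\Sigma_i$-concepts containing both sides of each CI in $\Omc_i$. Let $\Rmc_i$ be the set of RIs in $\Omc_i$, and put $\Sigma=\Sigma_1\cap\Sigma_2$. Let $\vdash$ be the relation defined by $\Omc_1\cup\Omc_2$ and the closed set $\Cmc_1\cup\Cmc_2$.

For each $K=\exists(t/w).C\in\Cmc_i$, add to $\Sigma_i$ a fresh concept name $P_{K,i}$, called a \emph{marker}. This does not change $\Sigma$. Let $\Omc_i^+$ be $\Omc_i$ together with the CIs
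\[
C_w\sqs\exists w.P_{K,i}.
\]
Every model of $\Omc_i$ becomes a model of $\Omc_i^+$ if all markers are interpreted as the whole domain.

An \emph{exchange} is a finite sequence $\Gamma$ of axioms over $\Sigma$. Each axiom is \emph{contributed} by some side $i$, and is either
\begin{itemize}
\item an RI entailed by $\Rmc_i$, or
\item a CI $\top\sqs[E\sqs F]$ entailed by $\Omc_i^+$ together with the preceding axioms.
\end{itemize}
For $\Sigma_i$-concepts $C,D$, write
\[
C\le_iD\quad\text{if}\quad\Omc_i^+\cup\Gamma\models\top\sqs[C\sqs D].
\]
If $E\le_iF$ holds for $\Sigma$-concepts, we can \emph{transfer} this fact to the other side by appending $\top\sqs[E\sqs F]$ to $\Gamma$.

From now on every concept comes with a \emph{side} $i$ such that it is a $\Sigma_i$-concept. The concept $\exists\alpha.C$ has the side of $C$. For $C$ on side $i$ and $D$ on side $j$, write $C\preceq D$ if
\begin{itemize}
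\item $i=j$ and $C\le_iD$, or
\item $i\ne j$ and $C\le_iE\le_jD$ for some $\Sigma$-concept $E$, called a \emph{witness}.
\end{itemize}
These relations only grow when $\Gamma$ is extended. We start with the empty exchange. Below, a conclusion $C\preceq D$ or $C\le_iD$ means that it holds after a suitable extension of the current exchange. To show that $E$ is a witness, it suffices to show $C\le_iE$ and $\Omc_j^+\cup\Gamma\models E\sqs D$, because $E\le_iE$ can be transferred.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item[(a)] If $C\preceq D$, then $C\preceq C$ and $D\preceq D$. If also $D\preceq D'$, then $C\preceq D'$.
\item[(b)] If $C\preceq D$ and $C\preceq D'$ with $D,D'$ on the same side, then $C\preceq D\sqcap D'$.
\item[(c)] If $C\preceq N$ for a nominal or description $N$, with $C$ on side $i$, then $N\preceq C$ and $C\le_i\iota C$.
\item[(d)] If $X\preceq\exists\alpha.C$ and $C\preceq D$, and the names in $\alpha$ belong to the side of $C$ and to the side of $D$, then $X\preceq\exists\alpha.D$.
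\item[(e)] If $K=\exists(t/w).C\in\Cmc_j$ and $X\preceq\exists t.P_{K,j}$, where $X$ contains no marker, then $X\preceq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points (a)--(d) are immediate if $C$ is on the same side as $D$ or $N$. So let $C$ be on side $i$, let $j$ be the other side, and let $E$ be a witness for $C\preceq D$ or $C\preceq N$.

(a) The first part holds by definition. If $D'$ is on side $j$, then $E$ is a witness for $C\preceq D'$. Otherwise $C\le_iE\le_jD\le_jE'\le_iD'$ for some witness $E'$, and we transfer $E\le_jE'$.

(b) If $E'$ is a witness for $C\preceq D'$, then $E\sqcap E'$ is a witness for $C\preceq D\sqcap D'$.

(c) From $E\le_jN$ we get $N\le_jE$ and $E\le_j\iota E$. Transfer the latter. With $C\le_iE$ it gives $E\le_iC$ and $C\le_i\iota C$. So $E$ is a witness for $N\preceq C$.

(d) Here $\alpha$ is over $\Sigma$, and $\exists\alpha.C\le_i\exists\alpha.C$ by (a). So $\exists\alpha.E$ is a witness for $\exists\alpha.C\preceq\exists\alpha.D$, and (a) applies.

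(e) Write $P=P_{K,j}$. Let $E$ be $X$ if $X$ is on side $j$, and a witness otherwise. Then $E\le_j\exists t.P$, and it suffices to show $\Omc_j^+\cup\Gamma\models E\sqs K$. Suppose that $d\in E^\I\setminus K^\I$ in a model $\I$ of $\Omc_j^+\cup\Gamma$. Reinterpret $P$ as the complement of $t^\I(d)$. Since $d\notin K^\I$, the CI $C_w\sqs\exists w.P$ still holds. The name $P$ occurs nowhere else in $\Omc_j^+\cup\Gamma$, and not in $E$. So we obtain a model in which $d$ satisfies $E$ but not $\exists t.P$, a contradiction.
\end{proof}

A $\Sigma$-concept $E$ with $E\preceq E$ is its own witness for a change of side. By (a), the side assigned to a $\Sigma$-concept in a fact $C\preceq D$ can therefore be changed at will.

The next lemma handles role chains. A path may change sides many times, and so may the productions that rewrite its label. We show that it can nevertheless be summarized by a concept on one side followed by a word of shared role names. A residual then describes the first part in terms of the second.

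\begin{lemma}\label{lem:path}
Let $\Hmc$ be a finite graph whose vertices are concepts $X$ with $X\preceq X$. Assume that every edge from $X$ to $Y$ is either labeled $\varepsilon$ and satisfies $X\preceq Y$, or is labeled by a role $\rho$ such that $X,\rho,Y$ belong to one side $i$ and $X\le_i\exists\rho.Y$. If $(X,t,Y)\in\Reach(\Hmc)$ and the role name $t$ belongs to the side of $Y$, then $X\preceq\exists t.Y$.
\end{lemma}

\begin{proof}
Write $\Rmc_i\models\alpha\sqs\beta$ if $\alpha^\I\subseteq\beta^\I$ in all models of $\Rmc_i$. Let $\beta$ be a word of roles over $\Sigma_i$. A \emph{$\beta$-link on side $i$} from $X$ to $Y$ is a word $v$ of role names from $\Sigma$ such that one of the following holds:
\begin{itemize}
\item[(A)] $X\preceq\exists v.Y$ and $\Rmc_i\models v\sqs\beta$;
\item[(B)] $X\preceq\exists\alpha.F$, \ $F\preceq\exists v.Y$, and $\Rmc_i\models\alpha v\sqs\beta$, for some concept $\exists\alpha.F$ on side $i$.
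\end{itemize}
The vertices $X$ and $Y$ may be on either side.

\medskip\noindent\emph{Claim 1.} A $\beta$-link from $X$ to $Y$ and a $\beta'$-link from $Y$ to $Z$, both on side $i$, yield a $\beta\beta'$-link from $X$ to $Z$ on side $i$.

\medskip\noindent
Use primes for the data of the second link. Put $U=X$ if the first link has form (A), and $U=F$ otherwise. Then $U\preceq\exists v.Y$.

If the second link has form (A), Lemma~\ref{lem:closure}(d) gives $U\preceq\exists vv'.Z$. So $vv'$ is a link of the same form as the first.

If the second link has form (B), Lemma~\ref{lem:closure}(d) gives $U\preceq\exists v\alpha'.F'$. When the first link has form (A), $v'$ is then a link of form (B) with the concept $\exists v\alpha'.F'$. When the first link has form (B), a second use of (d) gives $X\preceq\exists\alpha v\alpha'.F'$, and $v'$ is a link of form (B) with this concept. In all cases the required inclusion of roles is the composition of the two given ones.

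\medskip\noindent\emph{Claim 2.} If there is a $t$-link on side $i$ from $X$ to $Y$, and the role name $t$ belongs to the side $j$ of $Y$, then $X\preceq\exists t.Y$.

\medskip\noindent
If $j=i$, then $\exists v.Y\le_i\exists t.Y$ in form (A) and $\exists\alpha.F\le_i\exists t.Y$ in form (B), and Lemma~\ref{lem:closure}(a) applies. So let $j\ne i$. Then $t\in\Sigma$. In form (A), append the RI $v\sqs t$ to $\Gamma$, which gives $\exists v.Y\le_j\exists t.Y$.

In form (B), take a witness $E$ with $F\le_iE\le_j\exists v.Y$, and transfer $E\le_j\exists v.\top$. We show that the $\Sigma$-concept $\exists(t/v).E$ is a witness for $\exists\alpha.F\preceq\exists t.Y$. In a model $\I$ of $\Omc_i^+\cup\Gamma$, the concept $\exists\alpha.F$ is nonempty. If $(d,e)\in\alpha^\I$ and $e\in F^\I$, then $e\in E^\I$ and $\emptyset\ne v^\I(e)\subseteq(\alpha v)^\I(d)\subseteq t^\I(d)$. Hence $\exists\alpha.F\le_i\exists(t/v).E$. In a model of $\Omc_j^+\cup\Gamma$, every instance of $E$ has a $v$-successor in $Y$. Hence $\exists(t/v).E\sqs\exists t.Y$ holds there. This proves Claim~2.

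\medskip
In particular, if $t\in\Sigma$, then a $t$-link on one side yields a $t$-link on both sides, of form (A) with $v=t$. So a $t$-link on one side always yields one on every side containing $t$.

We now show the following for each $(X,\beta,Y)\in\Reach(\Hmc)$, by induction along (T1)--(T3). If $\beta$ contains no residual, there is a $\beta$-link from $X$ to $Y$ on \emph{every} side containing the names in $\beta$. Otherwise there is one on \emph{some} such side.

For (T1), vertices and $\varepsilon$-edges give links of form (A) with $v=\varepsilon$. An edge labeled $\rho$ gives a link of form (B) on its own side, with $\alpha=\rho$, $F=Y$, and $v=\varepsilon$. If $\rho$ is a role name, the preceding observation applies.

For (T2) we use Claim~1, and only have to find a common side when $\beta\beta'$ contains a residual $t/w$. In that case $\beta\beta'$ is a prefix of $(t/w)w$. The factor containing $t/w$ has a link on some side. This side contains all letters of $w$, so the other factor has a link on it too.

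For (T3), if the production is an RI of $\Omc_i$, take the $\beta$-link on side $i$. If it is $(t/w)w\to t$, take the $\beta$-link on the side $i$ given by the induction hypothesis. In both cases $t\in\Sigma_i$ and $\Rmc_i\models\beta\sqs t$. So we have a $t$-link on side $i$, and hence on every side containing $t$.

The lemma now follows from Claim~2.
\end{proof}

\begin{theorem}\label{thm:exchange}
One can compute in polynomial time an exchange $\Gamma$ such that $C\vdash D$ implies $C\preceq D$, for all $C\in\Cmc_i$ on side $i$ and $D\in\Cmc_j$ on side $j$. The axioms of $\Gamma$ and the witnesses are obtained in shared representation.
\end{theorem}

\begin{proof}
We follow the computation of $\vdash$, deriving each pair once. It suffices to establish $C\preceq D$ for one choice of sides, since the members of $\Cmc_1\cap\Cmc_2$ are $\Sigma$-concepts.

Consider an instance of (R1), (R3), (R5), (R6), (R7), or the second part of (R4). All its concepts lie in a single $\Cmc_i$, and its soundness depends only on its premises and on $\Omc_i$. So it holds with $\le_i$ in place of $\vdash$.

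Rule (R2), the first part of (R4), and (R8) follow from Lemma~\ref{lem:closure}(a), (b), and (c). For (R10), let $\exists(t/w).C\in\Cmc_i$. Lemma~\ref{lem:closure}(c) gives $\exists v.\top\le_i\iota\exists v.\top$, and the argument in Lemma~\ref{lem:sound} applies to the models of $\Omc_i^+\cup\Gamma$.

For (R9), let $K=\exists(t/w).C\in\Cmc_j$ with $w=s_1\cdots s_k$, and put $P=P_{K,j}$. Take the current graph $\Gmc$, with one copy of a vertex for each $\Cmc_i$ containing it. Join two copies of a vertex by $\varepsilon$-edges, and draw edges labeled by roles within each side. On side $j$, add the path
\[
C_w\xrightarrow{\ \varepsilon\ }\exists s_1\cdots s_k.P\xrightarrow{\ s_1\ }\exists s_2\cdots s_k.P\xrightarrow{\ s_2\ }\cdots\xrightarrow{\ s_k\ }P .
\]
The resulting graph satisfies the assumptions of Lemma~\ref{lem:path}, by the induction hypothesis and because $C_w\sqs\exists w.P$ is in $\Omc_j^+$. It has a path from $D$ to $P$ labeled $\alpha w$. So $D\preceq\exists t.P$, and $D\preceq K$ by Lemma~\ref{lem:closure}(e).

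It remains to bound the running time. The construction never tests an entailment. It stores only $\Gamma$, the witnesses, and for each link its form, its side, and its word $v$. The concept $\exists\alpha.F$ of a link is not stored, because it is never used to build a witness or an axiom. Indeed, Lemma~\ref{lem:closure}(d) is applied across sides only to the word $v$ of a link. Thus each use of Lemma~\ref{lem:closure}, Claim~1, or Claim~2 adds a bounded number of entries and axioms. There are polynomially many rule applications, and each use of Lemma~\ref{lem:path} treats polynomially many triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Point~2]
Let $\Omc_1\cup\Omc_2\models C_1\sqs C_2$. Apply Theorem~\ref{thm:exchange} to the ontologies $\Omc_1\cup\{\top\sqs\exists u.C_1\}$ and $\Omc_2$, with $\Sigma_i=\sig(\Omc_i,C_i)$ and the least suitable closed sets with $C_i\in\Cmc_i$. Then $C_1$ is live. If $\bot$ is live, then $C_1$ is empty in all models of $\Omc_1\cup\Omc_2$, and $\bot$ is an interpolant.

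Otherwise $C_1\vdash C_2$ by Lemma~\ref{lem:complete}, so we obtain $\Gamma$ and a witness $E$ with $C_1\le_1E\le_2C_2$. Let $\top\sqs G_1,\dots,\top\sqs G_n$ be the CIs of $\Gamma$, and define the $\Sigma$-concept
\[
D=E\sqcap G_1\sqcap\dots\sqcap G_n .
\]
Let $\I$ be a model of $\Omc_1\cup\Omc_2$, and interpret all markers as $\Delta^\I$. Then $\I$ satisfies the marker axioms and the RIs of $\Gamma$.

If $d\in C_1^\I$, then $\I$ also satisfies $\top\sqs\exists u.C_1$. By induction along the exchange, it satisfies $\Gamma$. So $d\in D^\I$.

If $d\in D^\I$, then every statement $G_k$ holds at $d$, and hence everywhere. So $\I$ is a model of $\Omc_2^+\cup\Gamma$, and $d\in C_2^\I$.

Thus $D$ is an interpolant. The claims about explicit definitions follow from the reduction in the preliminaries.
\end{proof}

\begin{remark}
Each entry of a shared representation is defined from earlier entries by a first-order formula of constant size. So an implicitly definable concept is defined by a polynomially long sequence of first-order views over $\Sigma$. In particular, its extension in a finite model can be computed from the ontology and the $\Sigma$-reduct of the model, in time polynomial in both.
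\end{remark}

The construction introduces a constructor only when the input calls for it.

\begin{corollary}\label{cor:frag}
The least extension with the CIP is obtained
\begin{enumerate}
\item for $\EL$ with the universal role, by adding statements;
\item for $\EL$ with the universal role and nominals, by adding statements and descriptions;
\item for $\EL$ with the universal role and RIs, by adding statements and residuals;
\item for $\EL$ with RIs, by adding residuals.
\end{enumerate}
\end{corollary}

\begin{proof}
Minimality follows as in Theorem~\ref{thm:least}, since the relevant rows of Table~\ref{tab:force} stay within the given logic. For the CIP we inspect the construction. If the input does not use $\bot$, then $\bot$ is not live, because the one-element interpretation with all names nonempty is a model. Descriptions are introduced only by Lemma~\ref{lem:closure}(c), which requires a nominal or description in the input. Residuals are introduced only by links of form (B) with $v\ne\varepsilon$. Without productions these do not arise, since then (T2) only composes a link with an $\varepsilon$-link. This proves Points~1--3.

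For Point~4 we may assume that $C_1$ is not a $\Sigma$-concept. Witnesses are built from $\Sigma$-concepts in $\Cmc_1\cup\Cmc_2$ by conjunctions and existential restrictions, so $E$ contains no statement. We show that $E$ itself is an interpolant. Given a model $\I$ of $\Omc_1\cup\Omc_2$, take its disjoint union with a model in which $C_1$ is nonempty. Concepts without nominals, statements, and descriptions are evaluated separately in the two parts, as $(t/w)$-related elements have a common successor. So the union is a model of $\Omc_1\cup\Omc_2$ in which all $G_k$ hold. Hence $E\sqs C_2$ holds in the union, and therefore in $\I$.
\end{proof}

We also obtain the version of interpolation for ontologies studied in~\cite{SS08,KLPW10}.

\begin{corollary}\label{cor:ont}
If $\Omc\models C\sqs D$ in $\ELs$, then there is an $\ELs$-ontology $\Omc'$ over $\sig(\Omc)\cap\sig(C,D)$ with $\Omc\models\Omc'$ and $\Omc'\models C\sqs D$.
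\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:exchange} with $\Omc_1=\{\top\sqs\exists u.C\}$, $\Sigma_1=\sig(C,D)$, $C,D\in\Cmc_1$, $\Omc_2=\Omc$, and $\Sigma_2=\sig(\Omc)$. By Lemma~\ref{lem:complete}, $C\le_1D$ or $\bot\le_1\bot$. In both cases $\Omc_1^+\cup\Gamma\models C\sqs D$.

Let $G_1,\dots,G_n$ be the statements of $\Gamma$, in order. Let $\Omc'$ contain the RIs of $\Gamma$, and the CI $G_1\sqcap\dots\sqcap G_{k-1}\sqs G_k$ for each $G_k$ contributed by side~2. Interpret all markers as the whole domain. Since $\Rmc_1$ is empty, every model of $\Omc$ satisfies the RIs of $\Gamma$, and hence $\Omc'$. A model of $\Omc'$ in which $C$ is nonempty satisfies $\Omc_1^+$ and, by induction, $\Gamma$. So it satisfies $C\sqs D$.
\end{proof}

\section{Extensions with Inverse Roles}

We prove Theorem~\ref{thm:elio}. With inverse roles and nominals, interpolation forces a logic to express that a composition of roles is functional, and this suffices to build a grid.

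\begin{proof}[Proof of Theorem~\ref{thm:elio}]
Take a role name $r$ and concept names $B_0,B_1,B_2$, with indices read modulo~$3$. For $c\in\{0,1,2\}$ put
\[
\Diamond_cX=B_c\sqcap\exists r^-.\exists r^-.\exists r.\exists r.(B_c\sqcap X).
\]
This is the existential restriction along the relation $\pi_c$ that connects two instances of $B_c$ if they have a common $rr$-predecessor. The relation is symmetric, and $\pi_c(d)\ne\emptyset$ implies $d\in\pi_c(d)$.

Let $K_c^\I=\{d\mid\pi_c(d)=\{d\}\}$. We apply Lemma~\ref{lem:force} with $\Phi_1=\{A,a\}$, $\Phi_2=\{P\}$, and
\[
\Omc_1=\{\Diamond_cA\sqs\{a\}\},\quad C_1=A\sqcap\Diamond_c\top,\qquad
\Omc_2=\{\Diamond_c\top\sqs\Diamond_cP\},\quad C_2=P .
\]
For Point~1, interpret $A$ as empty and $P$ as the whole domain. For Point~2, let $d$ satisfy $C_1$ in a model of $\Omc_1$. Then $d\in\pi_c(d)$, and all elements of $\pi_c(d)$ satisfy $\Diamond_cA$ by symmetry, so they coincide. The second half of Point~2 is immediate. For Point~3, interpret $A$ as $\{d\}$ and $a$ as $d$. For Point~4, interpret $P$ as the complement of $\{d\}$. If $\Omc_2$ failed at some $e$, then $\pi_c(e)=\{d\}$, so $e=d$ and $d\in K_c^\I$.

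Hence $K_0,K_1,K_2$ are defined by three fixed $\Lmc$-concepts, which we denote by the same letters. The CI
\begin{equation}\label{eq:func}
\Diamond_c\top\sqs K_c
\end{equation}
holds iff every element has at most one $rr$-successor in $B_c$.

We reduce from the following problem. The input is a finite set $Q$, an element $\#\in Q$, a function $f\colon Q^2\to Q$, and a set $Q_h\subseteq Q$. Define $m\colon\mathbb N^2\to Q$ by
\[
m(i,0)=m(0,j)=\#,\qquad m(i+1,j+1)=f\bigl(m(i,j+1),m(i+1,j)\bigr).
\]
The question is whether $m$ takes a value in $Q_h$.

This problem is undecidable. Take a deterministic Turing machine with a two-way infinite tape, cell contents $\Lambda$ (including head and state), blank $b$, and local rule $\delta\colon\Lambda^3\to\Lambda$. Let $Q=\{\#\}\cup\Lambda\cup\Lambda^2$, and let $f(\#,\#)$ be the initial head cell. For $x,y,z\in\Lambda$ put
\begin{align*}
f(x,y)&=(x,y), & f(\#,y)&=(b,y), & f(x,\#)&=(x,b),\\
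f((x,y),(y,z))&=\delta(x,y,z), & f(\#,(y,z))&=\delta(b,y,z), & f((x,y),\#)&=\delta(x,y,b),
\end{align*}
and define $f$ arbitrarily elsewhere. The interior of the diagonal $i+j=2n+2$ is the configuration after $n$ steps on empty input. Let $Q_h$ be the set of halting cells.

Let $\Omc$ contain~\eqref{eq:func} and the following CIs, for all $c$, all $p,q\in Q$, and all $h\in Q_h$:
\begin{gather*}
B_c\sqs\exists r.B_c\sqcap\exists r.B_{c+1},\\
B_c\sqcap H\sqs T_\#\sqcap\exists r.(B_{c+1}\sqcap H),\qquad
B_0\sqcap V\sqs T_\#\sqcap\exists r.(B_0\sqcap V),\\
B_{c+1}\sqcap\exists r^-.(B_c\sqcap T_p)\sqcap\exists r^-.(B_{c+1}\sqcap T_q)\sqs T_{f(p,q)},\\
T_h\sqs M,\qquad\exists r.M\sqs M .
\end{gather*}
We claim that $\Omc\models B_0\sqcap H\sqcap V\sqs M$ iff $m$ takes a value in $Q_h$.

Suppose that $m$ takes no such value. On $\mathbb N^2$, let $r$ lead from $(i,j)$ to $(i+1,j)$ and $(i,j+1)$. Put $(i,j)$ into $B_i$ and $T_{m(i,j)}$, into $H$ if $j=0$, and into $V$ if $i=0$. Let $M$ be empty. The three $rr$-successors of a point lie in different sets $B_c$, so~\eqref{eq:func} holds. The other CIs hold by the definition of $m$, and the origin refutes the subsumption.

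Conversely, let $g(0,0)$ satisfy $B_0\sqcap H\sqcap V$ in a model of $\Omc$. Choose $r$-paths starting at $g(0,0)$, consisting of elements $g(i,0)$ in $B_i\sqcap H$ and of elements $g(0,j)$ in $B_0\sqcap V$. Suppose that $g(i,j)$ has the $r$-successors $g(i+1,j)$ in $B_{i+1}$ and $g(i,j+1)$ in $B_i$. Both have an $r$-successor in $B_{i+1}$. By~\eqref{eq:func} these coincide, and we call this element $g(i+1,j+1)$. By induction, $g(i,j)$ satisfies $T_{m(i,j)}$. So if $m$ takes a value in $Q_h$, then $g(0,0)$ satisfies $M$.
\end{proof}

All CIs in this proof have an $\mathcal{ELI}$-concept on the left. The theorem therefore also applies to Horn languages that restrict the left-hand sides of CIs, provided interpolants may occur on the right. In particular, no decidable language of this kind contains Horn-$\mathcal{ALCIO}$ and has the CIP.

\begin{corollary}\label{cor:class}
Let $\Lmc_0$ extend $\EL$ by some combination of nominals, RIs, the universal role, and inverse roles.
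\begin{enumerate}
\item Without inverse roles, $\Lmc_0$ has an extension with the CIP and subsumption in \textsc{PTime}.
\item With inverse roles but without nominals and RIs, it has one with subsumption in \textsc{ExpTime}.
\item In all other cases it has no extension with the CIP and decidable subsumption.
\end{enumerate}
\end{corollary}

\begin{proof}
Point~1 follows from Theorem~\ref{thm:main}. For Point~2 take $\mathcal{ALCI}$ with the universal role, which is well known to be in \textsc{ExpTime} and to have the CIP; see~\cite{CFS13,JKK25} for $\mathcal{ALCI}$.\footnote{The standard argument covers the universal role. If there is no interpolant, compactness gives $\omega$-saturated models of $\Omc_1\cup\Omc_2$ with elements $d_1$ in $C_1$ and $d_2$ not in $C_2$ that satisfy the same $\Sigma$-concepts. Satisfying the same $\Sigma$-concepts is then a two-way $\Sigma$-bisimulation $Z$ that is total on both sides. On the domain $Z$, interpret shared names using both components and other names using the component of their side. The projections are surjective two-way bisimulations for the respective signatures. So this is a model of $\Omc_1\cup\Omc_2$ in which $(d_1,d_2)$ satisfies $C_1$ but not $C_2$.}

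For nominals, Point~3 is Theorem~\ref{thm:elio}. With inverse roles and RIs, $\Lmc_0$ is itself undecidable by a standard reduction (compare~\cite{BBL08}). Write two context-free grammars with disjoint nonterminals and start symbols $s_1,s_2$ as RIs, and add $\top\sqs\exists r.\top$ for each terminal $r$. Then $A\sqs\exists s_1.\exists s_2^-.A$ is entailed iff the two languages intersect.
\end{proof}

\section{Discussion}

Theorems~\ref{thm:least} and~\ref{thm:elio} use the full CIP. We do not know whether a logic weaker than $\ELs$ suffices for the PBDP alone, or whether $\ELIO$ has a decidable extension with the PBDP. For $\EL$ with nominals but without the universal role, $\ELs$ is a tractable extension with the CIP, but we have not identified a least one.

Our results do not cover the remaining features of OWL~2~EL, in particular local reflexivity, concrete domains, and range restrictions. Range restrictions are combined with RIs only under a syntactic condition~\cite{BBL08}, and one would need a corresponding condition for residuals that is preserved under interpolation. Finally, our algorithm only annotates a completion procedure with witnesses. It would be useful to implement it in an existing $\EL$ reasoner and to find out how often the new constructors are needed in practice.

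\end{document}
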